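# Vortex–Kink Interaction in a Vector Superfluid: a Proof of the Radiative Drift Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vortex moving along the boundary between two identical immiscible superfluids emits a capillary wave and drifts toward the boundary. For the full nonlinear sharp-interface equations, with the interaction switched on slowly, we prove that a solution exists while the distance $a$ falls to any prescribed fraction of its initial value. As $\sigma a\to\infty$, where $\sigma$ is the line tension, it obeys $da/dt=-\pi/(8\sigma^3a^4)$ in integrated form. This is one ninth of the rate predicted earlier. The emitted wave carries equal energy in each octave.

**Introduction.** A vortex in one phase of an immiscible vector superfluid is carried along the phase boundary (kink) by its image. Nepomnyashchy and Pismen [1], adapting Novikov's treatment of gravity waves [2], observed that this motion resonates with a capillary wave. They modelled the kink as an interface between two ideal fluids of unit density. From its linear response and an energy balance they obtained $da/dt=-9\pi/(8\sigma^3a^4)$. This leaves open whether the nonlinear flow survives until $a$ has changed appreciably, and whether the accelerating vortex meets waves that it emitted earlier.

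Later rigorous work on point vortices near a free surface concerns other regimes. Steady vortex-carrying waves exist when gravity removes the resonance [3]. The Cauchy problem is locally well posed [4,5], and long-time or global solutions are known for vortex pairs that retreat from the surface or stay far from it [4–6]. A long-wave model is studied in [7]. Friction by resonant emission has been proved for a particle coupled to a linear field [8]. We know of no proof of such a law for a free boundary.

We keep the interface model of [1] and do not linearize it. Let the kink be $z=x+ih(x,t)$, and let $\psi$ be the flow potential below it minus that above it. A vortex of circulation $2\pi$ lies above the kink at $Z=X+iY$, and $\int\psi_x\,dx=-2\pi$. The Euler equations, with the kinematic and normal stress conditions, have the Hamiltonian form (cf. [9,10])

$$H=-\frac1{4\pi}\iint\ln|z-z'|\,\psi_x\psi_{x'}\,dx\,dx'-\int\ln|z-Z|\,\psi_x\,dx+\sigma\int\big(\sqrt{1+h_x^2}-1\big)dx,\tag{1}$$

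$$h_t=\frac{\delta H}{\delta\psi},\qquad \psi_t=-\frac{\delta H}{\delta h},\qquad 2\pi\dot X=\frac{\partial H}{\partial Y},\qquad 2\pi\dot Y=-\frac{\partial H}{\partial X}.\tag{2}$$

For an initial distance $a_0$, put

$$\epsilon=\frac1{2\sigma a_0},\qquad t_c=\frac{8\sigma^3a_0^5}{5\pi},\qquad t_0=\epsilon^{1/8}t_c .$$

The limit $\sigma\gg1$ used in [1] cannot be reached by strengthening the repulsion between the components, because the tension stays bounded [11]. The parameter $\epsilon$ is small for a distant vortex at any tension.

As in [1,2], the interaction is switched on slowly. The Bernoulli pressure on a flat kink is $p_0(x)=(x^2-a_0^2)/(x^2+a_0^2)^2$. We add $-(1-\chi)\int p_0(x-X)h\,dx$ to $H$, where $\chi$ is a fixed smooth monotone function of $t/t_0$, equal to 0 for $t\le0$ and to 1 for $t\ge t_0$. For $t\le0$, the flat kink with the vortex and its image is an exact solution. For $t\ge t_0$, the equations are exactly (1), (2).

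**Theorem.** *Fix $0<b_*<1$ and let $T=(1-b_*^5)t_c$. If $\epsilon$ is small enough, the flat state extends to a solution on $t\le T$ with $h_x\in H^1$, $\psi_x\in H^{1/2}$ and $|h_x|\le C\epsilon$. The distance $a=Y-h(X,t)$ satisfies $a(t_0)=a_0(1+O(\epsilon^{1/8}))$ and, for $t_0\le t\le T$,*

$$a(t)^5=a(t_0)^5-\frac{5\pi}{8\sigma^3}(t-t_0)+O(\epsilon^{1/4}a_0^5).\tag{3}$$

*The emitted energy has the spectrum $\pi\,dk/(2k)$ on $1/(2\sigma a_0^2)<k<1/(2\sigma a(t)^2)$, in the sense of Eq. (27).*

**Multiscale expansion.** Take $2\sigma a_0^2$ as the unit of length and $1/(2a_0)$ as the unit of speed. The tension becomes 2, the circulation $4\pi\epsilon$, the initial distance $\epsilon$, and $t_c=1/(10\pi\epsilon^2)$. Replace $h,\psi,H$ by $\epsilon h,\epsilon\psi,\epsilon^2H$, measure $x$ from the vortex, and write $c=\dot X$. With $D=-i\partial_x$, define

$$\theta_a=\frac{a}{\pi(x^2+a^2)},\qquad \bar h=\int\theta_\epsilon h\,dx,\qquad \psi_b=-4\arctan\frac{x}{\epsilon b},$$

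$$Y=\epsilon(b+\bar h),\qquad \psi=\psi_1+\varphi,\qquad u=\sqrt2\,|D|h+\frac{i}{\sqrt2}|D|^{1/2}\varphi .\tag{4}$$

Let $\Phi_b$ be the value of $u$ at $h=0$, $\psi=\psi_b$. Gradients $\nabla$ refer to the product $\langle u,u'\rangle=\operatorname{Re}\int u\,\overline{u'}\,dx$.

We separate the flat part of (1) and integrate the rest of the double integral by parts in both variables. Up to a constant, $H=\frac12\langle u,u\rangle+\mathcal I$, where

$$\mathcal I=4\pi\ln b-\langle u,\Phi_b\rangle+\tfrac12\langle\Phi_b,\Phi_b\rangle+\mathcal N,$$

$$\begin{aligned}\mathcal N={}&\frac1{8\pi}\iint\left[\operatorname{Re}\frac{(1+i\epsilon h_x(x))(1+i\epsilon h_x(x'))}{(1+i\epsilon Q)^2}-1\right]\frac{(\psi(x)-\psi(x'))^2}{(x-x')^2}\,dx\,dx'\\&+\frac2{\epsilon^2}\int\Big(\sqrt{1+\epsilon^2h_x^2}-1-\tfrac12\epsilon^2h_x^2\Big)dx-2\int\ln\left|1+\frac{i\epsilon(h-\bar h)}{x-i\epsilon b}\right|\psi_x\,dx,\end{aligned}\tag{5}$$

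and $Q=(h(x)-h(x'))/(x-x')$.

The moving frame adds $ch_x$ and $c\psi_x$ to the first two equations (2). Holding $b$ fixed, rather than $Y$, in $\delta H/\delta h$ turns $c\psi_x$ into $c\varphi_x$. As in [12], conservation of the momentum $4\pi b+\int h\varphi_x\,dx$ replaces the last equation. With $\omega=|D|^{3/2}$, $\Omega=i\omega^{-1}$ and $P=D\omega^{-1}$, we obtain

$$\Omega\dot u=(1-cP)u+S,\qquad 4\pi c=\partial_b\mathcal I,\qquad 4\pi b+\tfrac12\langle Pu,u\rangle=4\pi .\tag{6}$$

Here $S=\nabla\mathcal I-(1-\chi)\ell_1$, and $\ell_b$ has the Fourier transform $-2\sqrt2\pi\epsilon\,e^{-\epsilon b|k|}$. For $t\le0$ we have $u=0$ and $b=c=1$. The transform of $\theta_a^2$ is $(1+a|k|)e^{-a|k|}/(2\pi a)$, which gives

$$\nabla\mathcal N(\Phi_b,b)=\ell_b+\frac{P\Phi_b}{b},\qquad P\Phi_b=-\int_1^b\ell_{b'}\,db',\qquad \partial_b\mathcal I(\Phi_b,b)=\frac{4\pi}b.\tag{7}$$

*Norms.* Let $\|\varphi\|_{B_p}^2=\int\|\varphi(\cdot+y)-\varphi\|_{L^p}^2\,y^{-2}dy$ and $\|u\|_p=\|h_x\|_{L^p}+\|\varphi\|_{B_p}$. The norm $\|u\|_2$ is equivalent to the $L^2$ norm. For $p=\infty$ we add $\epsilon^5\|u\|_2$ to the definition. Also put

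$$\|u\|_*=\|u\|_\infty+\|\varphi_x\|_{L^\infty},\qquad \|q\|_p=\|u\|_p+\epsilon^{1/p-1}|b|\quad\text{for }q=(u,b).$$

We use standard facts on Besov spaces [13]. Apart from the added term, $\|\cdot\|_\infty$ is dual to $\|\cdot\|_1$. For the dyadic frequency blocks $\Delta_k$,

$$\sup_k\|\Delta_ku\|_{L^\infty}\lesssim\|u\|_\infty\lesssim\sum_k\|\Delta_ku\|_{L^\infty}+\epsilon^5\|u\|_2 .\tag{8}$$

Hence a Mikhlin multiplier that approaches 0 or 1 at a power rate at infinity is bounded in $\|\cdot\|_\infty$, with at most a factor $\ln(1/\epsilon)$. Direct computation gives

$$\|\partial_b^n\Phi_b\|_p\lesssim\epsilon^{1/p-1/2},\qquad \langle\partial_b\Phi_b,u\rangle=2\pi\epsilon\int\theta_{\epsilon b}\varphi_x\,dx,\qquad |\widehat{\partial_b\Phi_b}|\lesssim\epsilon|k|^{1/2}.\tag{9}$$

*Constants.* Set

$$N=\epsilon^{-\delta},\quad \lambda=N^{3/2},\quad A_j=\epsilon^{5/4}\lambda^j,\quad \alpha_j=\epsilon+N^{1/2}A_j,\quad M=\epsilon^{-\nu}.$$

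The notation $f\lessapprox g$ means $f\le CM^Cg$. We choose the constants in the following order.

1. Take $\delta$ so small that the finitely many absolute powers $N^C$ below are less than $\epsilon^{-1/100}$.
2. Take an integer $J$ with $\lambda^J\ge\epsilon^{-5}$.
3. Take $\nu$ so small that every $M^C$, whose exponent depends only on $J$, is less than $N^{1/100}$.
4. Take $\epsilon$ small.

Note that $\alpha_i\alpha_j\lesssim\epsilon\alpha_{i+j}$ and $\alpha_j\le2\epsilon\lambda^j$. Let $\mathcal D$ be the set where $b_*/2\le b\le2$ and $\|u-\Phi_b\|_p\le M$ for $p=2,\infty$.

**Lemma 1.** *On $\mathcal D$, for $p_i\in\{1,2,\infty\}$ and $s=\sum1/p_i\le1$:*

(i) $|d^2\mathcal I[q^1,q^2]|\lessapprox\epsilon^{3/2-s}\|q^1\|_{p_1}\|q^2\|_{p_2}$;

(ii) $|d^m\mathcal I[q^1,\dots,q^m]|\lessapprox\epsilon^{3/2}\prod\|q^i\|_{p_i}$ *if $m\ge3$ and $s=1$*;

(iii) $|\langle\nabla\mathcal N,\phi\rangle|+|\langle\partial_b\nabla\mathcal N,\phi\rangle|\lessapprox\epsilon\|\phi\|_\infty$, $\ |d_u^2\mathcal N[\phi,\phi']|\lessapprox\epsilon^2\|\phi\|_*\|\phi'\|_*$, *and* $|\partial_b^2\mathcal I|\lessapprox1$.

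*Proof.* Expand (5) in powers of $h$. Each further power costs a factor $\lessapprox\epsilon$, so it suffices to treat one monomial. Call a factor *background* if no $u$-derivative acts on it. For $2<p\le\infty$, background factors satisfy $\|h_x\|_{L^p}\lessapprox1$ and $\|\psi\|_{B_p}\lessapprox\epsilon^{1/p-1/2}$. We show that, for $m+n\ge1$,

$$|\partial_b^nd_u^m\mathcal N[\phi_1,\dots,\phi_m]|\lessapprox\epsilon^{e_m-s}\prod\|\phi_i\|_{p_i},\tag{10}$$

where $e_0=e_1=1$, $e_2=3/2$, and $e_m=5/2$ for $m\ge3$. When $n=0$ and $m\ge3$ we assume $s=1$.

The first two terms of (5) do not depend on $b$. Their monomials have at least four factors and a prefactor at most $\epsilon^2$. At fixed $x-x'$, the quotient $Q$ is an average of translates of $h_x$. Hölder's inequality in $x$ and Cauchy–Schwarz in $x-x'$ therefore bound a monomial by the product of the norms, provided all the $1/p$ add up to 1.

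For $m\le2$, share the missing $1-s$ equally between two background factors, using the $\psi$'s first. This gives $\epsilon^{2-s}$. For $m\ge3$, take the background with $p=\infty$, which gives $\epsilon^{3/2}$. Where $\psi$ would need the endpoint $p=2$, move an amount $O(\nu)$ of the exponent to a factor with $p=\infty$. Interpolation with the term $\epsilon^5\|\cdot\|_2$ shows that this costs $M^C$.

Cut the last term of (5) smoothly into dyadic shells $|x|+\epsilon\sim r$. On a shell, $|h-\bar h|\lessapprox r^{1-1/p}\|u\|_p$. If $F$ is supported in an interval of length $r$, then

$$\Big|\int F\psi_x\,dx\Big|\lesssim\|F\|_{B_{p'}}\|\psi\|_{B_p}\lesssim r^{1/2}\|F_x\|_{L^{p'}}\|\psi\|_{B_p}.$$

A monomial of degree $d$ in $h$ thus contributes $\epsilon^dr^{1/2-s'}$ times the norms, where $s'\le1$ is the sum of all the $1/p$. There is an extra factor $\epsilon/r$ if $n\ge1$. The same holds if $d=1$, since that monomial equals $2\pi\epsilon\int\theta_{\epsilon b}(h-\bar h)\psi_x\,dx$.

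In these two cases, and when $s=1$, take the background with $p=\infty$. The sum over shells is $\epsilon^{d+1/2-s}$, times $\epsilon^{-1/2}$ if $\psi$ is background. This is (10).

In the remaining cases $d\ge2$, $m\le2$ and $s\le1/2$. Take one background factor, $\psi$ if possible, with $p=2$, and adjust by $O(\nu)$ so that $s'>1/2$. The sum is then $\epsilon^{2-s}$.

For $m=2$ and $s=0$, only the monomial with $d=1$ exceeds $\epsilon^2$. Estimating it directly with $\|\varphi_x\|_{L^\infty}$ on $r\le1$ gives the second bound in (iii). All other assertions follow from (9), (10) and $|b|\le\epsilon^{1-1/p}\|q\|_p$. ∎

*Regularization.* Replace $u$ by $e^{-\kappa D^2}u$ in $\mathcal N$ and in the switching term. The system becomes semilinear with a smoothing nonlinearity. It has a smooth solution, with $|D|^{-1/4}u\in L^2$, for as long as $q$ stays in $\mathcal D$. Lemma 1 holds uniformly in $\kappa$, and the changes in (7) vanish as $\kappa\to0$ at fixed $\epsilon$. We suppress $\kappa$ until the end.

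**Inner solution.** On $\mathcal D$, Lemma 1(i) gives $|c-1/b|\lessapprox\epsilon^{1/2}$. Fix a smooth cutoff $\Theta(k)$ supported in $(0,K_1)$, where $K_1=36/b_*^2$, and equal to 1 on $[1/16,16/b_*^2]$. This band contains the resonant wavenumber $k=c^2$. The superscripts "lo" and "hi" denote the parts with $|k|\le K_1$ and $|k|>K_1$. On the latter, $|cP|\le1/2$.

Given $b$ and $\chi$, we seek $U=\Phi_b+V$ and $c_s=\partial_b\mathcal I(U,b)/4\pi$ such that the residual $f=(1-c_sP)U+S(U,b)$ lies in the band. By (7), it suffices to solve

$$\begin{gathered}V=-(1-\Theta)(1-c_sP)^{-1}F,\qquad f=\Theta F,\\ F=\ell_b-(1-\chi)\ell_1-(c_s-1/b)P\Phi_b+\nabla\mathcal N(U,b)-\nabla\mathcal N(\Phi_b,b).\end{gathered}\tag{11}$$

By Lemma 1(i), this is a contraction in the norm $\|V\|_\infty+\epsilon^{-1/4}|c_s|$ on the set $\|V\|_\infty\le M$, $\|V\|_2\le1$, $|c_s-1/b|\le\epsilon^{1/4}$. The explicit terms dominate, so $\|V\|_\infty\le C$. For $\chi=1$ and $x\sim\epsilon$, $V$ is to leading order the logarithmic deformation found in [1].

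Let $\partial$ stand for $1$, $\partial_b$ or $\partial_\chi$. Differentiating (11) and using Lemma 1(i),(ii) gives $\|\partial V\|_\infty\lessapprox1$ and $|\langle\partial F,\phi\rangle|\lessapprox\epsilon^{1-1/p}\|\phi\|_p$. The symbol $(1-\Theta)P(1-c_sP)^{-1}$ is bounded, including at $k=0$. Hence

$$\begin{gathered}|\partial(c_s-1/b)|+\|\partial V\|_2+\|P\partial U\|_2\lessapprox\epsilon^{1/2},\\ |\langle P\partial U,\phi\rangle|\lessapprox\epsilon\|\phi\|_\infty,\qquad |\langle\partial U,\phi\rangle|\lessapprox\epsilon\|\phi\|_*,\end{gathered}\tag{12}$$

$$f=f_0+f_1,\qquad \hat f_0=-2\sqrt2\pi\epsilon\chi\,\Theta,\qquad |\langle\partial f_1,\phi\rangle|\lessapprox\epsilon^{3/2}\|\phi\|_\infty.\tag{13}$$

Define the resonant wave $W$, the remainder $e$ and a slow distance $\beta$ by

$$\Omega\dot W=(1-cP)W+f,\qquad w=u-U=W+e,\qquad \beta=1-\frac{\langle Pw^{\rm lo},w^{\rm lo}\rangle}{8\pi},\tag{14}$$

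with $W=0$ for $t\le0$.

From now on, $u_j,b_j,c_j,q_j,S_j$ denote $j$-th time derivatives. We argue by continuity. Assume that up to some time $t_*\le T$

$$\begin{gathered}q\in\mathcal D,\qquad \|w\|_\infty,\|W\|_\infty\le M\epsilon,\qquad \|e\|_2\le A_0,\\ \|u_j^{\rm hi}\|_2\le A_j\ \ (1\le j\le J),\qquad |\dot\beta+2\pi\epsilon^2\chi^2\beta^{-4}|\le\epsilon^{17/8}.\end{gathered}\tag{15}$$

These bounds hold for $t\le0$. We shall strictly improve each of them.

**Time derivatives.** Differentiating (6) gives

$$\begin{gathered}u_{j+1}^{\rm lo}=-i(\omega-cD)u_j^{\rm lo}+\sum_{i\ge1}\tbinom ji c_i\partial_xu_{j-i}^{\rm lo}-i\omega S_j^{\rm lo},\\ (1-cP)u_j^{\rm hi}=\Omega u_{j+1}^{\rm hi}+\mathcal R_j,\qquad \mathcal R_j=\sum_{i\ge1}\tbinom jic_iPu_{j-i}^{\rm hi}-S_j^{\rm hi},\end{gathered}\tag{16}$$

$$-4\pi b_j=\partial_t^{j-1}\langle\partial_xu^{\rm lo},S\rangle+\tfrac12\partial_t^j\langle Pu^{\rm hi},u^{\rm hi}\rangle.\tag{17}$$

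We claim that

$$\|u_j^{\rm lo}-(-i(\omega-cD))^jW\|_2\lessapprox\epsilon+\epsilon N^{-1/2}A_j\qquad(0\le j\le J),\tag{18}$$

$$\|q_j\|_\infty\lessapprox\alpha_j,\qquad \|S_j\|_2+\|\mathcal R_j\|_2\lessapprox\epsilon\alpha_j,\qquad |c_j|\lessapprox\epsilon^2+\epsilon NA_j\qquad(1\le j<J).\tag{19}$$

For $j=0$, (18) follows from (12) and (15). Also $|\langle S,\phi\rangle|\lessapprox\epsilon\|\phi\|_*$ by (9) and Lemma 1(iii).

Suppose the claims hold below $j$. The first equation (16) gives (18) at order $j$. Hence

$$\|u_j^{\rm lo}\|_*+\|\partial_xu_j^{\rm lo}\|_*\lessapprox\alpha_j,\qquad \||D|^{-1}u_j^{\rm lo}\|_2\lessapprox1+\epsilon N^{-1/2}A_j .$$

The second bound uses the factor $D$ or $\omega$ present in every term of that equation.

Now let $j<J$ and $\mu=\|u_j^{\rm hi}\|_\infty$. Since $u^{\rm hi}=U^{\rm hi}+e^{\rm hi}$, Eqs. (12) and (17) give $|b_j|\lessapprox\epsilon(\alpha_j+\mu)$. The chain rule and Lemma 1(i),(ii), with one factor taken with $p=1$, then give

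$$\|S_j\|_\infty+|c_j|\lessapprox\epsilon^{1/2}(\alpha_j+\mu).$$

Estimate $u_j^{\rm hi}$ by Bernstein's inequality for $|k|\lesssim N$ and by the second equation (16) for $|k|\gtrsim N$, with a smooth cutoff between them. This yields

$$\mu\lessapprox N^{1/2}A_j+N^{-1}A_{j+1}+\epsilon^{1/2}(\alpha_j+\mu).$$

So $\mu\lessapprox N^{1/2}A_j$, which proves the first bound in (19). It also gives $\|q_j\|_2\lessapprox1+A_j$.

The second bound follows from Lemma 1(i) with $s=1/2$, from Lemma 1(ii), and from $\|Pu^{\rm hi}\|_2\lessapprox\epsilon^{1/2}$.

For the third, Lemma 1(ii),(iii) gives $|4\pi c_j+\langle\partial_b\Phi_b,u_j\rangle|\lessapprox\epsilon\alpha_j$. By (9), the lo part contributes $\epsilon\alpha_j$ to this pairing, and the range $K_1<|k|\le N$ contributes $\epsilon NA_j$. By (9) and (16), the range $|k|>N$ contributes $\epsilon N^{-1/2}A_{j+1}+\|\mathcal R_j\|_2$. This completes the induction.

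At order $J$ we use (17) and Lemma 1 with $q_J$ measured with $p=2$. The result is

$$\|q_J\|_2+|c_J|\lessapprox A_J,\qquad \|\mathcal R_J\|_2\lessapprox\epsilon^{1/2}A_J,\qquad \|u_{J+1}^{\rm lo}-c_J\partial_xu^{\rm lo}\|_2\lessapprox\epsilon A_J.\tag{20}$$

The last bound uses $s=1/2$ in Lemma 1(i), since $\|\phi\|_\infty\lesssim\|\phi\|_2$ for a lo test function.

**Short waves.** We use an energy built from time derivatives, a familiar device in free-boundary problems [14]. In the vortex frame it has the advantage that the steady inner solution causes no growth.

Let $\mathcal H$ be the Hamiltonian including the switching term, and let $\mathcal P=4\pi b+\frac12\langle Pu,u\rangle$. The first two equations (6) say that

$$\langle\Omega\dot u,u'\rangle=d\mathcal H[q']-c\,d\mathcal P[q']\qquad\text{for all }q'=(u',b').$$

Differentiate $J$ times and take $q'=q_{J+1}$. The left side vanishes because $\Omega$ is antisymmetric. Rewrite $c_J\,d\mathcal P[q_{J+1}]$ by differentiating $\mathcal P=4\pi$ a total of $J+1$ times. Integrate all other terms by parts in time. We obtain a functional

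$$\mathcal E=\tfrac12\langle u_J,u_J\rangle+\tfrac12d^2\mathcal I[q_J,q_J]-\tfrac c2\langle Pu_J,u_J\rangle+\dots$$

whose derivative is a linear combination of the negligible term $\chi^{(J+1)}\langle\ell_1,u_J\rangle$ and of

$$\text{(a)}\ \ d^m\mathcal I[q_J,q_{j_2},\dots,q_{j_m}]\ \ (m\ge3),\qquad\qquad\text{(b)}\ \ c_i\langle Pu_j,u_l\rangle .$$

All indices lie in $[1,J]$ and add up to $2J+1$. The dots stand for terms of the same kinds with total order $2J$ and $i<J$. We show that, up to total derivatives, every term is $\lessapprox\epsilon^2N^{-1/4}A_J^2$.

*Terms (a).* Apply Lemma 1(ii), with $p=2$ for $q_J$ and for the factor $q_i$ of next highest order. If $m=3$, then $i\ge J/2$, so $\|q_i\|_2\lessapprox A_i$ and the term is $\lessapprox\epsilon^{5/2}\lambda A_J^2$. If $m\ge4$, at least two factors have $p=\infty$. The term is then $\lessapprox\epsilon^{7/2}\lambda^{J+1}A_J=\epsilon^{9/4}\lambda A_J^2$.

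*Terms (b) with $i<J$.* We have $|c_i|\lessapprox\epsilon N^{-1/2}A_J$ and $A_J\ge\epsilon^{-3}$. By (18) and (19), the lo part is therefore $\lessapprox\epsilon^2N^{-1}A_J^2$. The hi part is

$$\lessapprox(\epsilon^2\lambda^{1-i}+\epsilon NA_1)A_J^2,$$

which suffices unless $i=1$. In that case $j=l=J$. On $K_1<|k|\le N^{1/2}$, Eq. (16) bounds $u_J$ by $N^{3/4}A_{J-1}=N^{-3/4}A_J$. Above this range, $|P|\le N^{-1/4}$. Thus

$$|\langle Pu_J,u_J\rangle|\lessapprox N^{-1/4}A_J^2,\tag{21}$$

and $|c_1|\lessapprox\epsilon^2$ finishes this case.

*Terms (b) with $i=J$.* If $j,l<J$, one integration by parts reduces the term to the preceding case. There remains $c_J\langle Pu_1,u_J\rangle$. By (16), $u_1^{\rm hi}$ is the sum of a function $\lessapprox A_2$ in $H^{3/2}$ and a function $\lessapprox\epsilon^2$ in $L^2$. The frequencies $|k|>\epsilon^{-1/2}$ therefore contribute $\lessapprox\epsilon^{9/4}\lambda^2A_J^2$.

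On the lower frequencies we integrate by parts. The only new term is $c_{J-1}\langle Pu_1,u_{J+1}\rangle$. On $K_1<|k|\le\epsilon^{-1/2}$ it is at most

$$|c_{J-1}|\,\|Du_1\|_2\,\|\Omega u_{J+1}\|_2\lessapprox\epsilon A_2A_J^2 .$$

By (20), its lo part equals $c_{J-1}c_J\,\zeta$ up to $\epsilon^2N^{-1/2}A_J^2$, where $\zeta=\langle Pu_1^{\rm lo},\partial_xu^{\rm lo}\rangle$. Since $|\zeta|+|\dot\zeta|\lessapprox1$, a last integration by parts leaves $\frac12c_{J-1}^2|\dot\zeta|\lessapprox\epsilon^2N^{-1}A_J^2$.

The same estimates bound the omitted terms of $\mathcal E$, and all boundary terms, by $\epsilon A_J^2$. We integrate over a time at most $T\lesssim\epsilon^{-2}$ and use Lemma 1(i) and (21). This gives

$$\|u_J\|_2\lessapprox N^{-1/8}A_J.\tag{22}$$

**Outer region.** We first show that the remainder $e$ is small. Put

$$R=\nabla\mathcal N(u,b)-\nabla\mathcal N(U,b)-(c-c_s)PU .$$

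Then

$$\dot e=-i(\omega-cD)e-i\omega R-\dot U,\qquad e^{\rm hi}=(1-cP)^{-1}(\Omega u_1-R)^{\rm hi}.\tag{23}$$

Lemma 1(i) gives $\|R\|_2\lessapprox\epsilon^2$ and $|c-c_s|+\|R\|_\infty\lessapprox\epsilon^{3/2}$. By the second equation (23), $w=w'+w''$ with $\|w'\|_*\lessapprox\epsilon$ and $\|w''\|_2\lessapprox\epsilon^2$. We insert this splitting into (9) and Lemma 1(i),(iii). Together with (12), $|\dot b|\lessapprox\epsilon^2$ and $|\dot\chi|\lesssim\epsilon^{15/8}$, it gives

$$|c-c_s|\lessapprox\epsilon^2,\qquad |\langle R,\phi\rangle|+|\langle\dot U,\phi\rangle|\lessapprox\epsilon^{23/8}\|\phi\|_* .$$

Let $e'$ be a smooth truncation of $e$ at $|k|\sim N^2$. By van der Corput's lemma [15], the kernel of $\Delta_ke^{-i\omega\tau}$ is $O(k^{1/4}\tau^{-1/2})$. Duhamel's formula and (8) give

$$\|e'\|_\infty\lessapprox N^C\epsilon^{23/8}T^{1/2}\lesssim N^C\epsilon^{15/8}.$$

Pairing (23) with $e'$ then gives $\|e'\|_2\lessapprox N^C\epsilon^{11/8}$. The second equation (23) controls the tail:

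$$\|e-e'\|_2\lessapprox N^{-3}A_1,\qquad \|e-e'\|_\infty\lessapprox A_1 .$$

Thus $\|e\|_2\ll A_0$ and $\|e\|_\infty\ll\epsilon$.

Next, $u_1^{\rm hi}=(-i(\omega-cD)e-i\omega R)^{\rm hi}$. We use this formula for $|k|\le N^2$ and (16) for $|k|>N^2$, and obtain $\|u_1^{\rm hi}\|_2\lessapprox A_0$. The Landau–Kolmogorov inequality on $(-\infty,t_*]$ interpolates between this bound and (22):

$$\|u_j^{\rm hi}\|_2\lessapprox N^{-1/8}A_j\qquad(1\le j\le J).$$

This improves the corresponding hypotheses in (15).

It remains to compute $W$. By (12), (14) and momentum conservation, $8\pi(\beta-b)=\langle PU,U\rangle+O(M^C\epsilon^2)$. Hence

$$c=1/\beta+\rho(b,\chi)+O(M^C\epsilon^2),$$

where $\rho$ and its first derivatives are $\lessapprox\epsilon^{1/2}$. The last hypothesis in (15) gives $\beta^5(s)\ge10\pi\epsilon^2(T-s)$ for $s\ge0$.

Let $\bar X$ be a mollification of $X$ over the preceding time $\epsilon^{-1/4}$, using a kernel with zero first moment. Write $\bar c=\dot{\bar X}$. Then

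$$|X-\bar X|\lessapprox\epsilon^{3/2},\qquad \bar c=1/\beta+o(1),\qquad \dot{\bar c}=2\pi\epsilon^2\chi^2\beta^{-6}+o(\epsilon^2).$$

Consequently, for $0\le s\le t\le t_*$,

$$(t-s)\,|\dot{\bar c}(s)|\le\big(\tfrac15+o(1)\big)\bar c(s)\le\tfrac14\bar c(s).\tag{24}$$

The next lemma shows that, because of (24), the emitted waves do not focus and the vortex does not overtake them.

**Lemma 2.** *Let $m\in C_c^\infty(0,\infty)$ and $\mathcal K_m(\tau,y)=\frac1{2\pi}\int m(k)e^{i(ky-k^{3/2}\tau)}dk$. For $0\le s_1\le s_2\le t$ and all $y$,*

$$\Big|\int_{s_1}^{s_2}\mathcal K_m(t-s,y-X(s))\,ds\Big|\le C\ln(1/\epsilon).$$

*If $y=X(t)$ and $t-s_2\ge1$, the bound improves to $C(t-s_2)^{-1/2}+\epsilon^{1/3}$.*

*Proof.* For $\tau\ge1$, stationary phase [15] gives

$$\mathcal K_m(\tau,y)=\tau^{-1/2}\tilde m(y/\tau)\,e^{4iy^3/27\tau^2}+O(\tau^{-3/2})$$

uniformly in $y$, with $\tilde m\in C_c^\infty(0,\infty)$. The same holds for $\partial_y\mathcal K_m$. Replacing $X$ by $\bar X$ therefore costs $\lessapprox\epsilon^{3/2}T^{1/2}\ll\epsilon^{1/3}$.

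Put $\tau=t-s$ and $v=(y-\bar X(s))/\tau$. The $s$-derivative of the phase is $\frac8{27}v^2g/\tau$, where

$$g=y-\bar X(s)-\tfrac32\bar c(s)\tau,\qquad g'=\tfrac12\bar c-\tfrac32\dot{\bar c}\,\tau .$$

By (24), $\bar c/8\le g'\le\bar c$. Consider a dyadic interval $\tau\sim\tau_0$. The set $|g|\le\tau_0^{1/2}$ has length $O(\tau_0^{1/2})$ and contributes $O(1)$. On its complement, integration by parts gives $O(\tau_0^{1/2}\sup|g|^{-1})=O(1)$. Summing over the dyadic intervals proves the first bound.

If $y=X(t)$, then $g(t)=o(1)$, so $|g|\gtrsim\tau$. Each interval then contributes $O(\tau_0^{-1/2})$. ∎

The solution of (14) is

$$W(t)=-i\omega\int_0^te^{-i\omega(t-s)+iD(X(t)-X(s))}f(s)\,ds .$$

We integrate by parts in $s$, using Lemma 2, (13), and the fact that $b$ and $\chi$ have total variation $\lessapprox1$. In $\|\cdot\|_\infty$, the source $f_0$ contributes at most $C\epsilon\ln(1/\epsilon)$, and $f_1$ contributes $\lessapprox\epsilon^{3/2}$. Since $\frac d{dt}\langle W,W\rangle\le C\epsilon\|W\|_\infty$, we also have $\|W\|_2^2\le C\ln(1/\epsilon)$. This improves the bounds on $W$, $w$ and $u-\Phi_b=V+w$.

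For a smooth real symbol $G$, the same formula gives

$$\langle iG(D)W,f\rangle=8\pi^2\epsilon^2\chi(t)\operatorname{Re}\int_0^t\chi(s)\,\mathcal K_m\big(t-s,X(t)-X(s)\big)ds+O(M^C\epsilon^{5/2}),$$

where $m=k^{3/2}G\Theta^2$. By Lemma 2, the times $t-s>\epsilon^{-1/2}$ contribute $O(\epsilon^{1/4})$ to the integral. For the other times we freeze $\chi$ and $c$ at their values at $t$, with error $\lessapprox\epsilon^{3/4}$. Extending the frozen integral to infinity costs another $O(\epsilon^{1/4})$, and

$$\operatorname{Re}\int_0^\infty\mathcal K_m(\tau,c\tau)\,d\tau=\frac12\int m(k)\,\delta(k^{3/2}-ck)\,dk=\frac{m(c^2)}c .$$

Therefore

$$\langle iG(D)W,f\rangle=8\pi^2\epsilon^2\chi^2c^2G(c^2)+O(\epsilon^{9/4}).\tag{25}$$

By (14) and (23),

$$4\pi\dot\beta=-\langle\partial_xw^{\rm lo},f+R\rangle+\langle w^{\rm lo},P\dot U\rangle=-\langle W_x,f\rangle+O(\epsilon^{5/2}).$$

Taking $G=k$ in (25), we arrive at

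$$\dot\beta=-2\pi\epsilon^2\chi^2\beta^{-4}+O(\epsilon^{9/4}).\tag{26}$$

This improves the last hypothesis in (15) and keeps $b$ in $[b_*-o(1),1+o(1)]$. All of (15) has now been improved, so it holds up to $t=T$.

We now let $\kappa\to0$. Differentiate the first equation (6) in $x$. By translation invariance, $\partial_x\nabla\mathcal N$ equals $d_u^2\mathcal N[u_x,\cdot]$ plus terms in which the derivative falls on $\psi_1$, $\theta_\epsilon$ or $(x-i\epsilon b)^{-1}$. The first is absorbed by Lemma 1(i), and the others are bounded by a constant depending on $\epsilon$. So $u$ is bounded in $H^1$, and $\dot u$ in $L^2$, uniformly in $\kappa$.

Along a subsequence, $b$ and $c$ converge uniformly, $h_x$ converges locally uniformly, and $\varphi_x$ converges in $L^2_{\rm loc}$. Against compactly supported variations, the integrals in (5) have uniformly small tails, so the first two equations (6) pass to the limit. So does the vertical equation of the vortex, $4\pi\dot b=-\langle u_x,S\rangle$. Indeed, translation invariance moves its derivative onto the same three explicit, decaying factors. The limit therefore solves (2), and it inherits the bounds on the slope and the distance.

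Since $a/a_0=b+\bar h-h(0)=\beta+O(M^C\epsilon^{1/2})$, integrating (26) and restoring the units gives (3).

For the spectrum, take $G=k^{3/2}g(k)$ in (25), with $g$ smooth, real and compactly supported. Then

$$\frac d{dt}\,\tfrac12\langle g(D)W,W\rangle=-4\pi g(\beta^{-2})\,\frac{\dot\beta}{\beta}+O(\epsilon^{9/4}).$$

The wave field $u-\Phi_b$ differs from $W$ by $\lessapprox\epsilon^{1/2}$ in $L^2$, so

$$\tfrac12\langle g(D)(u-\Phi_b),u-\Phi_b\rangle=2\pi\int_1^{(a_0/a)^2}g(k)\,\frac{dk}k+O(\epsilon^{1/4}).\tag{27}$$

In the original units this is the spectrum $\pi\,dk/(2k)$. The theorem is proved. ∎

**Conclusion.** The exponent in the law $a\propto(t_c-t)^{1/5}$ of [1] holds for the nonlinear interface problem, but the drift is nine times slower.

The factor can be traced in the energy balance. The resonant wave has wavenumber $K=1/(2\sigma a^2)$, amplitude $h_0=2\pi/\sigma$ and mean energy $\frac12\sigma K^2h_0^2$ per unit length. The wave train lengthens at the group velocity *relative to the vortex*, $3/(4a)-1/(2a)=1/(4a)$. With the pair energy $\pi\ln a$, these values reproduce (3). The flux in [1] corresponds to three times this energy density, carried at the full group velocity, which is also three times larger. The different factors of $2\pi$ in its amplitude and pair energy cancel.

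The theorem concerns the sharp-interface model and slowly prepared data, and it does not address uniqueness. We have not derived that model from the field equations of the superfluid. The last stage of the annihilation, where $\sigma a$ is of order one, also lies outside the theorem.

**References**

1. A. A. Nepomnyashchy and L. M. Pismen, Europhys. Lett. **34**, 569 (1996); arXiv:patt-sol/9608001.
2. E. A. Novikov, Izv. Atmos. Ocean. Phys. **17**, 709 (1981).
3. J. Shatah, S. Walsh and C. Zeng, Nonlinearity **26**, 1529 (2013).
4. Q. Su, *Long time behavior of 2d water waves with point vortices*, arXiv:1812.00540.
5. L. Wan, *On the gravity-capillary water waves with point vortices*, arXiv:2504.17951.
6. L. Su, Q. Su and S. Wang, *Global regularity for 2D gravity water waves with two retreating point vortices*, arXiv:2609.01250.
7. D. Ionescu-Kruse, R. I. Ivanov and M. D. Todorov, *Point vortex dynamics influenced by the surface motion*, arXiv:2611.33412.
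8. J. Fröhlich and Zhou Gang, *Emission of Cherenkov radiation as a mechanism for Hamiltonian friction*, arXiv:1311.6377.
9. T. B. Benjamin and T. J. Bridges, J. Fluid Mech. **333**, 301 (1997).
10. A. Rouhi and J. Wright, Phys. Rev. E **48**, 1850 (1993).
11. B. Van Schaeybroeck, Phys. Rev. A **78**, 023624 (2008).
12. T. D. Lee, F. E. Low and D. Pines, Phys. Rev. **90**, 297 (1953).
13. H. Bahouri, J.-Y. Chemin and R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations* (Springer, 2011), Ch. 2.
14. D. Coutand and S. Shkoller, J. Amer. Math. Soc. **20**, 829 (2007).
15. E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Ch. VIII.
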